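\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\title[Reductions over a finite residue field]{A short proof of the
Fouli--Olberding theorems on generators of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local Noetherian ring whose residue field has $q$ elements.
Fouli and Olberding showed that in dimension one all ideals of $R$ have
$n$-generated reductions exactly when the normalization of $R_{red}$ has at
most $q+\cdots+q^n$ maximal ideals, and that in higher dimensions no $n$
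serves for all ideals. We give short proofs of both theorems. The generators
of a reduction are chosen one at a time by averaging, directly in the given
ideal. The lower bounds, in every dimension, come from one observation about
the rank of a matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a local Noetherian ring with residue field $k$. An ideal
$J\subseteq I$ is called a \emph{reduction} of $I$ if $I^{h+1}=JI^h$ for some
$h\geq 1$. When $k$ is infinite, a theorem of Northcott and Rees \cite{NR}
provides every ideal with a reduction generated by $\dim R$ elements. This
can fail when $k$ is finite \cite[Example~8.3.2]{HS}; for a sufficient
condition in terms of the fiber cone, see \cite{RRS}. Fouli and Olberding
\cite{FO} measured the failure in two theorems, and the purpose of this
article is to prove them more simply. The first concerns dimension one.

\begin{thmA}[Fouli--Olberding]
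Suppose that $\dim R=1$ and $|k|=q<\infty$, and let $s$ be the number of
maximal ideals in the normalization of $R/\sqrt0$. Then
\[
\big\lceil -1+\log_q\big(q+(q-1)s\big)\big\rceil
\]
is the least $n\geq1$ such that all ideals of $R$ have $n$-generated
reductions.
\end{thmA}

The second says that nothing similar holds in higher dimensions.

\begin{thmB}[Fouli--Olberding]
Suppose that $\dim R=d\geq2$ and $k$ is finite. For every $n\geq1$, some
ideal of $R$ has minimal number of generators $n$ and is its own only
reduction. For $n\geq d$ there is an $\m$-primary ideal of this kind.
\end{thmB}

The only earlier proof we know is the one in \cite{FO}. For Theorem~A it
passes to reduced rings, to $\m$-primary ideals and to $(n+1)$-generated
ideals. It then restates the problem in terms of submodules of the
normalization and compares these using echelon forms. Theorem~B is deduced
from Theorem~A.

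We work instead with the given ideal $I$, whatever its height or number of
generators. Each maximal ideal of the normalization determines at most one
proper subspace of $I/\m I$, and we need $n$ vectors that do not all lie in
any one of these subspaces. By averaging, some vector lies in fewer than
$s/q$ of them, and repeating this step gives the sharp bound. The converse
and Theorem~B both follow from a rank criterion, which yields the number of
generators and the absence of proper reductions together. In particular,
our proof of Theorem~B uses neither Theorem~A nor normalization.

Three ideas are retained from \cite{FO}: testing reductions in the
normalization, prescribing generators there by the Chinese Remainder Theorem,
and using many primes of dimension one in Theorem~B. Lemma~\ref{avoid} is a
dual form of the bound of Bose and Burton \cite{BB} for blocking sets in a
finite projective space, and we prove it by the familiar greedy covering
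argument (cf.\ \cite{Lo,St}). The step that makes the ideal in Theorem~B
$\m$-primary is the classical method of raising heights by prime avoidance in
a coset (cf.\ \cite[Theorem~124]{Ka}).

\medskip

\emph{Notation.} An ideal is \emph{$n$-generated} if it can be generated by
$n$ elements. We write $R_{red}=R/\sqrt0$, and $S$ for the integral closure
of $R_{red}$ in its total quotient ring. Elements of $R$ keep their names in
$R$-algebras. For $n\geq1$, choose a nonzero vector on each line through the
origin of $k^n$ and lift it to $R^n$; let $\cP_n$ be the set of these lifts.
Each $v=(v_1,\ldots,v_n)\in\cP_n$ has a unit coordinate, and if $|k|=q$, then
$|\cP_n|=1+q+\cdots+q^{n-1}$.

\section{Preliminaries}

This section contains one lemma for the upper bound and one for the lower
bounds. Apart from elementary commutative algebra, we use only the following
two textbook facts.

\begin{enumerate}
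\item[(F1)] If $\dim R=1$, then $\Max(S)$ is finite and nonempty, and for
each $M\in\Max(S)$ the ring $S_M$ is a DVR and $R\to S_M$ is a local
homomorphism. Indeed, $S$ is the product of the normalizations of the domains
$R/P$, for $P$ a minimal prime \cite[Corollary~2.1.13]{HS}, and these are
semilocal Dedekind domains by the Krull--Akizuki theorem
\cite[Theorem~11.7 and its Corollary]{Ma}.

\item[(F2)] An ideal $J\subseteq I$ is a reduction of $I$ if each $a\in I$ is
integral over $J$, that is, satisfies an equation
$a^e+c_1a^{e-1}+\cdots+c_e=0$ with $c_i\in J^i$
\cite[Corollary~1.2.5]{HS}.
\end{enumerate}

\begin{lemma}\label{avoid}
Let $W_1,\ldots,W_s$ be proper subspaces, not necessarily distinct, of a
finite vector space $V$ over a field with $q$ elements. If
$s\leq q+\cdots+q^n$, then there are $z_1,\ldots,z_n\in V$ such that no $W_i$
contains all of them.
\end{lemma}

\begin{proof}
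We use induction on $n\geq0$. There is nothing to prove if $s=0$, and this
covers $n=0$. Let $s>0$. Since $|W_i|\leq |V|/q$, a vector of $V$ lies on
average in at most $s/q$ of the $W_i$. The zero vector lies in all $s$ of
them, so some vector $z_n$ lies in exactly $t$ of them, where
\[
t<s/q\leq 1+q+\cdots+q^{n-1}.
\]
Thus $t\leq q+\cdots+q^{n-1}$, and the induction hypothesis, applied to these
$t$ subspaces, supplies $z_1,\ldots,z_{n-1}$.
\end{proof}

The next lemma is valid in any dimension.

\begin{lemma}\label{rank}
Let $I=(a_1,\ldots,a_n)R$. Suppose that for each $v\in\cP_n$ there are a
local homomorphism from $R$ to a local domain $(T,\n)$ and a nonzero $c\in T$
such that
\[
a_j\equiv cv_j \pmod{c\n}\qquad\text{for } j=1,\ldots,n.
\]
Then $I$ is minimally generated by $n$ elements and has no proper reduction.
\end{lemma}

\begin{proof}
Let $J=(b_1,\ldots,b_\ell)R$ be a reduction of $I$, say $I^{h+1}=JI^h$, and
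write $b_i=\sum_j r_{ij}a_j$ with $r_{ij}\in R$. Suppose that the matrix
$(r_{ij})$ has rank less than $n$ modulo $\m$. Then some $v\in\cP_n$
satisfies $\sum_j r_{ij}v_j\in\m$ for all $i$. For the corresponding $T$ and
$c$, this gives $JT\subseteq c\n$. On the other hand $IT=cT$, because some
$v_j$ is a unit. Hence $c^{h+1}\in JI^hT\subseteq c^{h+1}\n$, which is
impossible.

So the rank is $n$. Therefore $\ell\geq n$, and some $n\times n$ submatrix is
invertible over $R$, whence $J=I$. Since $I$ is a reduction of itself, the
inequality $\ell\geq n$ applies to every generating set of $I$.
\end{proof}

\section{Main results}

We first prove Theorem~A, in the equivalent form given in
\cite[Theorem~3.1]{FO}. Theorem~B appears as Theorem~\ref{higher}.

\begin{theorem}\label{one}
Let $R$ be a one-dimensional local Noetherian ring whose residue field has
$q$ elements, let $s=|\Max(S)|$, and let $n\geq1$. All ideals of $R$ have
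$n$-generated reductions if and only if $s\leq q+\cdots+q^n$.
\end{theorem}

\begin{proof}
Suppose that $s\leq q+\cdots+q^n$, and let $I$ be any ideal of $R$. For each
$M\in\Max(S)$ with $IS_M\neq0$, let $W_M$ be the kernel of the $k$-linear map
\[
I/\m I\longrightarrow IS_M/MIS_M.
\]
As $S_M$ is a DVR, the class of an element $b\in I$ lies outside $W_M$
exactly when $bS_M=IS_M$. An element of $I$ of least value has this property,
so $W_M$ is a proper subspace. By Lemma~\ref{avoid}, there are
$b_1,\ldots,b_n\in I$ such that each nonzero $IS_M$ is generated by one of
them. Put $J=(b_1,\ldots,b_n)R$. Then $JS_M=IS_M$ for every $M\in\Max(S)$, so
$JS=IS$.

It follows in the usual way that $J$ is a reduction of $I$. Given $a\in I$,
write $a=\sum b_iy_i$ in $S$. The ring $B=R_{red}[y_1,\ldots,y_n]$ is a
finitely generated $R$-module with annihilator $\sqrt0$, and
$aB\subseteq JB$. The determinant trick gives $c_i\in J^i$ such that
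$a^e+c_1a^{e-1}+\cdots+c_e\in\sqrt0$. Some power of this expression is zero,
which shows that $a$ is integral over $J$. Now apply (F2).

Conversely, suppose that $s\geq 1+q+\cdots+q^n=|\cP_{n+1}|$. Choose distinct
maximal ideals $M_v$ of $S$, one for each $v\in\cP_{n+1}$. By the Chinese
Remainder Theorem, there are $x_1,\ldots,x_{n+1}\in S$ with
$x_j\equiv v_j\pmod{M_v}$ for all $j$ and $v$. Take a nonzerodivisor $c$ of
$R_{red}$ such that all $cx_j$ lie in $R_{red}$, and lift $cx_j$ to
$a_j\in R$. The element $c$ remains a nonzerodivisor in $S$, so it is nonzero
in each $S_{M_v}$. Lemma~\ref{rank}, with $T=S_{M_v}$, shows that
$(a_1,\ldots,a_{n+1})R$ has no $n$-generated reduction.
\end{proof}

The inequality in Theorem~\ref{one} can be written as
$q+(q-1)s\leq q^{n+1}$, or as $n\geq-1+\log_q(q+(q-1)s)$. The last expression
is positive because $s\geq1$, and Theorem~A follows. We also recover the
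criterion for principal reductions in \cite[Corollary~3.3]{FO}.

\begin{corollary}
Let $R$ be a one-dimensional local Noetherian ring with arbitrary residue
field $k$. All ideals of $R$ have principal reductions if and only if
$|\Max(S)|\leq|k|$.
\end{corollary}

\begin{proof}
For finite $k$, take $n=1$ in Theorem~\ref{one}. For infinite $k$, the
inequality holds by (F1). Moreover, the finitely many proper subspaces $W_M$
cannot cover $I/\m I$, so the argument above produces a principal reduction
of any ideal $I$.
\end{proof}

In higher dimensions we apply Lemma~\ref{rank} to quotients of $R$.

\begin{theorem}\label{higher}
Let $(R,\m)$ be a local Noetherian ring of dimension $d\geq2$ with finite
residue field, and let $n\geq1$. There is an ideal $I$, minimally generated
by $n$ elements, that has no proper reduction and is $\m$-primary if
$n\geq d$.
\end{theorem}

\begin{proof}
Every $x\in\m$ lies in a prime $P$ with $\dim R/P=1$, since
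$\dim R/xR\geq1$. By prime avoidance there are infinitely many such primes.
Choose distinct ones $P_v$ for $v\in\cP_n$, and let $K=\bigcap_vP_v$. The
$P_v$ are pairwise incomparable, so there are elements
$c_v\in\m\setminus P_v$ with $c_v\in P_w$ for all $w\neq v$. Set
\[
b_j=\sum_{v\in\cP_n}c_vv_j\qquad\text{for } j=1,\ldots,n.
\]
For any choice of $a_j\in b_j+K$ we have $a_j\equiv c_vv_j\pmod{P_v}$. By
Lemma~\ref{rank}, with $T=R/P_v$, the ideal
$I=(a_1,\ldots,a_n)R\subseteq\m$ is minimally generated by $n$ elements and
has no proper reduction. Also, $I$ is contained in no $P_v$.

Now choose the $a_j$ successively so that $a_j$ avoids each minimal prime of
$(a_1,\ldots,a_{j-1})R$ that does not contain $K$. To do so, take $y\in K$
outside these finitely many primes and let $a_j=b_j+y^N$ with $N$ large. Each
of the primes excludes at most one $N$, because $y^N-y^{N'}$ is a unit
multiple of $y^N$ for $N<N'$. By induction on $j$, a prime that contains
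$a_1,\ldots,a_j$ but not $K$ has height at least $j$.

Suppose that $n\geq d$ and that $I$ lies in a prime $Q\neq\m$. Then $Q$ has
height less than $n$, so it contains $K$, and hence contains some $P_v$. As
$\dim R/P_v=1$, we get $Q=P_v$, a contradiction. Thus $I$ is $\m$-primary.
\end{proof}

\section{Examples}

We close with two examples in which the hypothesis of Lemma~\ref{rank} can be
read off directly. The first has the fewest branches for which the number in
Theorem~A equals $n$.

\begin{example}
Let $|k|=q$ and $A=k[[X_1,\ldots,X_n]]$, and take $\cP_n\subseteq k^n$. For
$v\in\cP_n$, let $P_v$ be the kernel of the surjection $A\to k[[t]]$ given by
$X_j\mapsto v_jt$. The ring $R=A/\bigcap_vP_v$ describes the union of all
$k$-rational lines through the origin. By Lemma~\ref{rank} with $c=t$, its
maximal ideal needs $n$ generators and has no proper reduction. Here
$s=1+q+\cdots+q^{n-1}$, so every ideal has an $n$-generated reduction by
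Theorem~\ref{one}. For $q=n=2$ this is \cite[Example~8.3.2]{HS}.
\end{example}

In \cite[Example~4.7]{FO}, a computer calculation is used to verify that a
certain $\m$-primary ideal of a two-dimensional regular local ring has no
$2$-generated reduction. The next example of this kind can be checked by
hand.

\begin{example}
Let $R=\mathbb{F}_2[[x,y]]$ and
\[
I=(x^5+xy^4,\ x^3y+y^7,\ x^2y^2+y^7).
\]
The first generator is $x(x+y)^4$, and neither $x$ nor $x+y$ divides the
second, so $I$ is $\m$-primary. Map $R$ to $\mathbb{F}_2[[t]]$ by
$x\mapsto t^\alpha$, $y\mapsto t^\beta$. The triple of generators becomes
congruent to $cv$ modulo $ct$, with $c$ and $v$ as follows.
\[
\begin{array}{c|ccccccc}
(\alpha,\beta)&(1,3)&(1,2)&(2,3)&(1,1)&(3,2)&(2,1)&(3,1)\\ \hline
c&t^5&t^5&t^9&t^4&t^{10}&t^6&t^7\\
v&100&110&010&011&001&101&111
\end{array}
\]
All seven nonzero vectors of $\mathbb{F}_2^3$ occur. By Lemma~\ref{rank}, $I$
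needs three generators and has no proper reduction.
\end{example}

\begin{thebibliography}{RRS}

\bibitem[BB]{BB} R.~C. Bose and R.~C. Burton, \emph{A characterization of
flat spaces in a finite geometry and the uniqueness of the Hamming and the
MacDonald codes}, J. Combinatorial Theory \textbf{1} (1966), 96--104.

\bibitem[FO]{FO} L. Fouli and B. Olberding, \emph{Generators of reductions of
ideals in a local Noetherian ring with finite residue field},
arXiv:1708.04770. Numbering refers to the version of August 2017.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals,
rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge
University Press, 2006.

\bibitem[Ka]{Ka} I. Kaplansky, \emph{Commutative rings}, revised edition,
University of Chicago Press, 1974.

\bibitem[Lo]{Lo} L. Lov\'asz, \emph{On the ratio of optimal integral and
fractional covers}, Discrete Math. \textbf{13} (1975), 383--390.

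\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[NR]{NR} D.~G. Northcott and D. Rees, \emph{Reductions of ideals in
local rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\bibitem[RRS]{RRS} T. Rodak, A. R\'o\.zycki and S. Spodzieja, \emph{On the
effective reduction of an ideal}, arXiv:2106.11648.

\bibitem[St]{St} S.~K. Stein, \emph{Two combinatorial covering theorems},
J. Combin. Theory Ser. A \textbf{16} (1974), 391--397.

\end{thebibliography}

\end{document}
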